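\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\nabla}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{spt}}
\allowdisplaybreaks

\title[Optimal regularity on lower dimensional boundaries]{The Dirichlet problem on lower dimensional boundaries: optimal regularity and Schauder estimates of every order}
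\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal regularity up to $\Sigma_0=\{y=0\}\subset\R^{d-n}\times\R^n$ for
\[
\begin{cases}
-\div(|y|^aA\D u)=|y|^af+\div(|y|^aF),\\
u=\psi\quad\text{on }\Sigma_0,
\end{cases}
\]
in every codimension $n\ge2$ and in the whole range $s:=2-a-n>0$. Schauder estimates hold for every non-integer order below $s$. The order $s$ itself is reached under a Dini condition on the data, unless $s$ is an even integer, in which case a logarithm appears. The Dini condition cannot be weakened when $n<d$. When $n=d$ and $s$ is not an integer, it is needed only for $f$. We also obtain a Hopf lemma and a boundary Harnack principle for variable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $2\le n\le d$, put $m:=d-n$, and write the points of $\R^d$ as $z=(x,y)\in\R^m\times\R^n$. The set $\Sigma_0:=\{y=0\}$ has codimension $n$. Given a real number $a$ such that
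\[
s:=2-a-n>0,
\]
we consider in the unit ball of $\R^d$ the problem
\begin{equation}\label{eq:1}
\begin{cases}
-\div(|y|^aA\D u)=|y|^af+\div(|y|^aF),&\text{in }B_1\setminus\Sigma_0,\\
u=\psi,&\text{on }\Sigma_0\cap B_1.
\end{cases}
\end{equation}
The matrix $A$ is symmetric and, for some $0<\lambda\le1\le\Lambda$,
\begin{equation}\label{eq:ell}
\lambda|\xi|^2\le A(z)\xi\cdot\xi\le\Lambda|\xi|^2\qquad\text{for all }\xi\in\R^d\text{ and a.e. }z .
\end{equation}
By a \emph{solution} we mean a function $u\in C(B_1)\cap H^1_\loc(B_1\setminus\Sigma_0)$ which equals $\psi$ on $\Sigma_0\cap B_1$ and satisfies
\begin{equation}\label{eq:weak}
\int|y|^a(A\D u+F)\cdot\D\varphi\,dz=\int|y|^af\varphi\,dz\qquad\text{for all }\varphi\in C_c^\infty(B_1\setminus\Sigma_0).
\end{equation}
The weighted energy of $u$ is allowed to be infinite. This matters for $s\ge2$, when $|y|^a$ is not locally integrable. The finite energy solutions of \cite{Fio24,CFV25b} are solutions in the present sense, see Proposition \ref{P:energy}.

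If $A=I$ and the data vanish, then $|y|^s$ is a solution. The question addressed here is whether all solutions are as regular as $|y|^s$, and under which assumptions.

\medskip

For $s\in(0,2)$ the weight is in the class $A_2$, and H\"older continuity with a small exponent belongs to the theory of Fabes, Kenig and Serapioni \cite{FKS82}. The case $s=1$ is the operator of David, Feneuil and Mayboroda \cite{DFM21}. Our starting point is the work of Fioravanti \cite[Theorems 1.2 and 1.3]{Fio24}. For $s\in(0,2)$, he proves $C^{0,\alpha}$ estimates with $\alpha<\min\{s,1\}$ when $A$ is continuous and $\psi$ is Lipschitz, and $C^{1,\alpha}$ estimates with $1+\alpha<s$ when $A,F\in C^{0,\alpha}$ and $\psi\in C^{1,\alpha}$. The order $s$ is excluded in both results. Cora, Fioravanti and Vita \cite[Corollary 5.2 and Remark 5.3]{CFV25b} then treated every $s>0$ in the special case $A=I$, $f=0$, $F=0$, $\psi=0$. Improving a bound of Nguyen \cite{Ngu11}, they show that $u/|y|^s$ is H\"older continuous (and $C^{1,\alpha}$ for some values of $a$ and $n$). They deduce regularity of order $s$ when $n-1>2s^2$, which for $s=1$ means $n\ge4$. The conormal problem is studied in \cite{CFV25a}, where the method of perforated domains is shown to stop short of $C^{2,\alpha}$.

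Much more is known in codimension one. We refer to \cite{STV21,DP21} and, for Dini-type coefficients, to \cite{DJ25}. For uniformly degenerate equations in non-divergence form, regularity below the indicial root and the singular terms at the root are discussed in \cite{GL91,HX24}. For smooth coefficients, expansions governed by indicial roots are the subject of Mazzeo's edge calculus \cite{Maz91}, and the special role of even integers is familiar from scattering theory \cite{GZ03}.

\subsection*{Main results}

For $\beta>0$ we write $\cC^\beta:=C^{k,\beta-k}$, where $k$ is the integer with $k<\beta\le k+1$. In particular $\cC^1$ is the Lipschitz class. A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ such that $\omega(t)/t$ is nonincreasing. The choice $\omega\equiv1$ is allowed. A modulus is \emph{Dini} if $\int_0^1\omega(t)\,dt/t<\infty$.

Throughout the paper $A$ has vanishing mean oscillation. That is, there are $L>0$ and a modulus $\sigma$ with $\sigma(0^+)=0$ such that
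\begin{equation}\label{eq:vmo}
\Big(\fint_B|A-A_B|^{2d}\Big)^{1/(2d)}\le L\sigma(r)\qquad\text{for every ball }B\subset B_1\text{ of radius }r,
\end{equation}
where $A_B$ is the average of $A$ on $B$. If $A$ is Dini continuous, $\sigma$ can be taken to be Dini.

The data are measured as follows. For a non-integer $\ell>-2$ let
\[
X^\ell:=\cC^\ell(B_1)\quad\text{if }\ell>0,\qquad X^\ell:=L^{d/|\ell|}(B_1)\quad\text{if }\ell<0 .
\]
Given a modulus $\omega$, let $X^\ell_\omega$ consist of those $g\in X^\ell$ for which there is $M$ such that, for all $z_0\in\Sigma_0\cap B_1$ and $r>0$,
\[
\sup_{B_r(z_0)\cap B_1}|g-T_{z_0}g|\le Mr^\ell\omega(r)\quad\text{if }\ell>0,\qquad
\|g\|_{L^{d/|\ell|}(B_r(z_0)\cap B_1)}\le M\omega(r)\quad\text{if }\ell<0 .
\]
Here $T_{z_0}g$ is the Taylor polynomial of degree $\lfloor\ell\rfloor$. The norm is $\|g\|_{X^\ell}$ plus the least $M$. Thus $X^\ell_1=X^\ell$, and the gain $\omega$ is required only at points of $\Sigma_0$. For an integer $\ell\ge0$, let $X^\ell_\omega$ be the space of $C^\ell$ functions whose derivatives of order $\ell$ have a multiple of $\omega$ as modulus of continuity. Finally, $X^{-1}_\omega:=L^{p_0}(B_1)$ for a fixed $p_0\in(d,\infty)$. We regard $\psi$ as a function on $B_1$ independent of $y$, and set
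\[
\cN_{\beta,\omega}:=\|u\|_{L^2(B_1)}+\|f\|_{X^{\beta-2}_\omega}+\|F\|_{X^{\beta-1}_\omega}+\|\psi\|_{X^\beta_\omega}.
\]
In the next three theorems $u$ is a solution to \eqref{eq:1}, and the norms on the right-hand sides are assumed finite. Unless otherwise stated, constants depend only on $d,n,a,\lambda,\Lambda,L$ and on the exponents and moduli in the statement.

\begin{teo}[Below the threshold]\label{teo:sub}
Let $s>0$ and $\beta\in(0,s)\setminus\N$. If $\beta>1$, assume $\|A\|_{X^{\beta-1}}\le L$. Then
\[
\|u\|_{\cC^\beta(B_{1/2})}\le C\cN_{\beta,1}.
\]
\end{teo}

\begin{teo}[Non-integer threshold]\label{teo:end}
Let $s\in(0,\infty)\setminus\N$, $k=\lfloor s\rfloor$, and let $\omega$ be a modulus.
\begin{itemize}
\item[i)] If $s>1$, assume $\|A\|_{X^{s-1}_\omega}\le L$. Then, for distinct $z,z'\in B_{1/2}$,
\begin{equation}\label{eq:modulus}
|D^ku(z)-D^ku(z')|\le C\cN_{s,\omega}\,|z-z'|^{s-k}E(|z-z'|),
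\end{equation}
where
\begin{equation}\label{eq:E}
E(t):=\exp\Big(C_0\int_t^1\sigma(\tau)\frac{d\tau}{\tau}\Big)\Big(1+\int_t^1\omega(\tau)\frac{d\tau}\tau\Big).
\end{equation}
In particular, if $\sigma$ and $\omega$ are Dini, then $\|u\|_{\cC^s(B_{1/2})}\le C\cN_{s,\omega}$.
\item[ii)] Let $n=d$ and let $\omega$ be Dini. If $s>1$, assume $\|A\|_{X^{s-1}}\le L$. Then, with no Dini condition on $A$ or $F$,
\[
\|u\|_{\cC^s(B_{1/2})}\le C\big(\cN_{s,1}+\|f\|_{X^{s-2}_\omega}\big).
\]
\end{itemize}
\end{teo}

\begin{teo}[Integer threshold]\label{teo:int}
Let $s$ be a positive integer, let $\omega$ be Dini, and assume $\|A\|_{X^{s-1}_\omega}\le L$. If $s$ is odd, then
\[
\|u\|_{C^{s-1,1}(B_{1/2})}\le C\cN_{s,\omega}.
\]
If $s$ is even, then $|D^su|\le C\cN_{s,\omega}\log(1/|y|)$ in $B_{1/2}\setminus\Sigma_0$.
\end{teo}

Neither the Dini conditions nor the logarithm can be removed.

\begin{teo}[Sharpness]\label{teo:sharp}
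Let $s>0$.
\begin{itemize}
\item[i)] Let $n<d$. Let $\omega$ be a modulus such that $t^{s-\lfloor s\rfloor-1}\omega(t)$ is nonincreasing, with $\omega(0^+)=0$ if $s\in\N$. There is a solution with $A=I$, $f=0$, $F=0$ and $\psi\in X^s_\omega$ such that
\[
u(0,y)\ge c|y|^s\int_{|y|}^1\omega(t)\frac{dt}t .
\]
If $\omega$ is not Dini, then $u\notin\cC^s(B_{1/2})$.
\item[ii)] Let $n<d$ and let $\sigma$ be a modulus with $\sigma(0^+)=0$. There are a matrix $A$ with modulus of continuity $\sigma$ and a solution with $f=0$, $F=0$, $\psi=0$ such that
\[
u(0,y)\ge|y|^s\exp\Big(c\int_{|y|}^1\sigma(t)\frac{dt}t\Big).
\]
If $\sigma$ is not Dini, then $u\notin\cC^s(B_{1/2})$.
\item[iii)] For every $n\le d$, the function $|y|^s\log|y|\notin\cC^s(B_{1/2})$ is a solution with $A=I$, $F=0$, $\psi=0$ and $f=-s|y|^{s-2}$. If $s$ is even, this $f$ is a polynomial.
\end{itemize}
\end{teo}

Thus \emph{smooth data always give $\cC^s$ solutions if and only if $s$ is not an even integer}. For $s=1$, solutions with Dini data are Lipschitz in every codimension.

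\begin{oss}
Since $a<0$, the weighted spaces $L^{p,a}=L^p(B_1,|y|^adz)$ of \cite{Fio24} embed in the unweighted ones. Hence Theorem \ref{teo:sub} contains the regularity statements of \cite[Theorems 1.2 and 1.3]{Fio24}. Moreover, $\|g\|_{L^p(B_r(z_0)\cap B_1)}\le r^{|a|/p}\|g\|_{L^{p,a}}$ for $z_0\in\Sigma_0$. So, for non-integer $\ell<0$ and $d/|\ell|\le p<\infty$, the space $L^{p,a}$ embeds in $X^\ell_\omega$ with a power modulus $\omega$. The endpoint cases of those two theorems are therefore settled as follows.
\begin{itemize}
\item If $n=d$, both hold at the endpoint ($\alpha=s<1$ and $\alpha=s-1$, respectively) with no further hypothesis.
\item If $n<d$, the first holds at the endpoint for all $A$ with a given modulus of continuity exactly when that modulus is Dini.
\item If $n<d$, the second holds at the endpoint with the modulus $t^{s-1}\log(e/t)$ for $\D u$, and the logarithm does occur.
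\end{itemize}
\end{oss}

For the homogeneous problem we can say more. Let $\bar A$ be a constant symmetric matrix satisfying \eqref{eq:ell}, let $\bar A_3$ be its lower right $n\times n$ block, and set
\[
\rho_{\bar A}(y):=|\bar A_3^{-1/2}y|,\qquad \mu_*(\bar A):=\frac{\sqrt{s^2+4\nu_1}-s}{2}.
\]
Here $\nu_1$ is the first positive eigenvalue of $-h^{-1}\div_\theta(h\D_\theta\,\cdot\,)$ on $\mathbb S^{n-1}$, with $h(\theta)=|\bar A_3^{1/2}\theta|^a$. By the min-max formula, $\mu_*$ is continuous in $\bar A$.

\begin{teo}[Hopf lemma and boundary Harnack principle]\label{teo:hom}
Let $s>0$ and let $u\in L^2(B_1)$ be a solution with $f=0$, $F=0$, $\psi=0$.
\begin{itemize}
\item[i)] Let $\sigma$ be Dini. Then $|u|\le C\|u\|_{L^2(B_1)}|y|^s$ in $B_{3/4}$. If $u\ge0$ and $u\not\equiv0$, then $u\ge c|y|^s$ in $B_{1/2}$ for some $c>0$ depending also on $u$. Moreover $u\in\cC^s(B_{1/2})$, provided that $A\in X^{s-1}$ when $1<s\notin\N$, and that $A\in X^{s-1}_\omega$ with $\omega$ Dini when $s\in\N$.
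\item[ii)] Suppose that $\mu_*(A(z_0))\ge\mu_0$ for all $z_0\in\Sigma_0\cap B_1$, and that $\|A\|_{C^{0,\mu}(B_1)}\le L$ with $0<\mu<\min\{1,\mu_0\}$. Put $\varrho(x,y):=\rho_{A(x,0)}(y)$. Then
\[
\|u/\varrho^s\|_{C^{0,\mu}(B_{1/2})}\le C\|u\|_{L^2(B_1)}.
\]
\end{itemize}
\end{teo}

For $A=I$ one has $\nu_1=n-1$, and ii) is the H\"older estimate of \cite[Corollary 5.2]{CFV25b}. For constant $A$ the exponent cannot exceed $\mu_*(A)$, by the separated solutions in the proof of Theorem \ref{teo:liouville}. We do not study differentiability of the ratio.

\medskip

Let us describe the proofs. The powers $\rho_{\bar A}^\gamma$ with $0<\gamma<s$ are strict supersolutions for constant coefficients. A rough perturbation of $\bar A$ destroys this differential inequality. It does not destroy the corresponding \emph{mean value} inequality on balls of radius comparable to $|y|$, and this is enough for a comparison argument. The matrix $\bar A$ may even change from ball to ball, which is what allows us to reach $\gamma=s$. We apply the comparison after subtracting from $u$ a formal Taylor polynomial, whose existence follows from a Liouville theorem. The improvement for $n=d$ comes from the conservation of the flux through spheres.

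The solution $\rho_{\bar A}^s$ appears in \cite[Lemma 3.1]{Fio24}. Using powers of a defining function as barriers, together with rescaled interior estimates, is a classical scheme in non-divergence form, see \cite{GL91,HX24}. Our two blow-up arguments follow the patterns of \cite{Sim97} and \cite{RS16}.

\subsection*{Structure of the paper}
Section \ref{s:setting} contains the barriers and the decay estimate, and Section \ref{s:liouville} the Liouville theorem. Theorems \ref{teo:sub}, \ref{teo:end} and \ref{teo:int} are proved in Section \ref{s:schauder}, Theorem \ref{teo:sharp} in Section \ref{s:sharp}, and Theorem \ref{teo:hom} in Section \ref{s:hopf}. Section \ref{s:curved} treats powers of the Euclidean distance to a curved manifold.

\section{Functional setting and preliminary results}\label{s:setting}

\subsection{Interior estimates}
We extend $A$ by the identity outside $B_1$. We say that $w$ \emph{has data} $(g,G)$ in an open set disjoint from $\Sigma_0$ if it is a weak solution there of
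\[
-\div(|y|^aA\D w)=|y|^ag+\div(|y|^aG).
\]
For $z=(x,y)\notin\Sigma_0$ and exponents $p>d/2$, $q>d$, we put
\[
Q_z:=B_{|y|/4}(z),\qquad [g,G]_z:=|y|^2\Big(\fint_{Q_z}|g|^p\Big)^{1/p}+|y|\Big(\fint_{Q_z}|G|^q\Big)^{1/q}.
\]
On $B_{|y|/2}(z)$ the weight is within a fixed factor of a constant. Hence the uniformly elliptic theory applies there, with uniform constants after scaling.

For $\varphi\in C(\partial Q_z)$, let $H\varphi(z)$ be the value at $z$ of the function which has data $(0,0)$ in $Q_z$ and equals $\varphi$ on $\partial Q_z$ \cite[Theorem 8.30]{GT01}. The operator $H$ is linear and order preserving, and $H1=1$. If $w\in H^1(Q_z)\cap C(\overline{Q_z})$, the maximum principle \cite[Theorem 8.16]{GT01} gives
\begin{equation}\label{eq:mean}
-\div(|y|^aA\D w)\le|y|^ag+\div(|y|^aG)\ \text{ in }Q_z\quad\Longrightarrow\quad w(z)\le Hw(z)+C[g,G]_z .
\end{equation}
In particular, $|w(z)-Hw(z)|\le C[g,G]_z$ if $w$ has data $(g,G)$.

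We also use the following classical estimates.

\begin{lem}\label{L:interior}
Let $M$ be bounded and uniformly elliptic, and let $w$ be a bounded weak solution of $-\div(M\D w)=g+\div G$ in $B_1$. Let $\beta>0$ be a non-integer. Assume that $M$ satisfies \eqref{eq:vmo} if $\beta<1$, and that $M\in X^{\beta-1}$ if $\beta>1$. Then
\[
\|w\|_{\cC^\beta(B_{1/2})}\le C\big(\|w\|_{L^\infty(B_1)}+\|g\|_{X^{\beta-2}}+\|G\|_{X^{\beta-1}}\big).
\]
If $\beta\in\N$ and $\omega$ is Dini, the same holds with $X_\omega$ in place of $X$, and $w$ is $\beta$ times continuously differentiable.
\end{lem}

For $\beta<2$ one first writes $g$ as the divergence of the gradient of its Newtonian potential. The case $\beta<1$ then follows from the $W^{1,q}$ estimate of \cite{DiF96} and Morrey's embedding. Non-integer $\beta>1$ is Schauder theory \cite[Theorem 8.32 and Chapter 6]{GT01}. The case $\beta=1$ is contained in \cite{DK17}, and larger integers follow by differentiating the equation.

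\subsection{Barriers}
Let $\cD:=t\,\frac{d}{dt}$. Every modulus is locally Lipschitz and satisfies $0\le\cD\omega\le\omega$.

Let $\bar A$ be constant. The $x$-component of $\bar A\D\rho_{\bar A}$ does not depend on $x$, and its $y$-component is $y/\rho_{\bar A}$. By Euler's identity,
\begin{equation}\label{eq:radial}
\div\big(|y|^a\bar A\D\phi(\rho_{\bar A})\big)=|y|^a\Big(\phi''+\frac{1-s}{t}\phi'\Big)\Big|_{t=\rho_{\bar A}}=|y|^a\rho_{\bar A}^{-2}\big(\cD(\cD-s)\phi\big)(\rho_{\bar A}).
\end{equation}
For the variable matrix $A$ we define
\[
\rho(z):=\rho_{A_{Q_z}}(y).
\]
This function is continuous off $\Sigma_0$, and $\Lambda^{-1/2}|y|\le\rho\le\lambda^{-1/2}|y|$. We never differentiate it. Let $I_r:=[\frac34\Lambda^{-1/2}r,\frac54\lambda^{-1/2}r]$.

\begin{lem}\label{L:barrier}
There are $c,C,\e_0>0$ with the following property. Let $z\in B_{7/8}$ with $0<r:=|y|\le\e_0$, and let $\kappa\ge0$. Let $\phi\in C^{1,1}(I_r)$ be positive and satisfy, for one choice of the sign,
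\[
|\cD\phi|\le(2s+1)\phi,\qquad \pm\cD(\cD-s)\phi\le-\kappa\qquad\text{a.e. in }I_r .
\]
Then $W:=\phi(\rho)$ satisfies $\pm(W-HW)(z)\ge c\kappa-C\sigma(r)\phi(r)$.
\end{lem}

\begin{proof}
Take $\e_0\le1/8$, and put $\bar A:=A_{Q_z}$ and $\bar W:=\phi(\rho_{\bar A})$. For $\zeta\in\overline{Q_z}$, the balls $Q_\zeta$ and $Q_z$ lie in $B_r(z)\subset B_1$ and have radii comparable to $r$. So \eqref{eq:vmo} gives $|A_{Q_\zeta}-\bar A|\le C\sigma(r)$. The bound on $\cD\phi$ gives $\phi\le C\phi(r)$ and $|\phi'|\le C\phi(r)/r$ on $I_r$. Hence
\begin{equation}\label{eq:freeze}
W(z)=\bar W(z),\qquad |W-\bar W|\le C\sigma(r)\phi(r)\quad\text{on }\overline{Q_z}.
\end{equation}
Let $b(\zeta):=1-16|\zeta-z|^2/r^2$ and $V:=\pm\bar W-c_1\kappa b$. By \eqref{eq:radial}, if $c_1$ is a small constant, then $\div(|y|^a\bar A\D V)\le0$ in $Q_z$. Therefore
\[
-\div\big(|y|^aA\D(-V)\big)\le\div\big(|y|^a(A-\bar A)\D V\big)\quad\text{in }Q_z .
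\]
Since $|\D V|\le C(\phi(r)+\kappa)/r$, we get from \eqref{eq:mean} with $q=2d$ that
\[
(V-HV)(z)\ge-C\sigma(r)(\phi(r)+\kappa).
\]
Now $b(z)=1$ and $b=0$ on $\partial Q_z$. Together with \eqref{eq:freeze}, this yields
\[
\pm(W-HW)(z)\ge(c_1-C\sigma(r))\kappa-C\sigma(r)\phi(r).
\]
It remains to choose $\e_0$ with $C\sigma(\e_0)\le c_1/2$.
\end{proof}

\subsection{Decay at the boundary}
Put $\delta(z):=7/8-|z|$.

\begin{pro}\label{P:decay}
Let $0<\gamma\le s$ and let $\omega$ be a modulus. There are $\e,C,C_0>0$ with the following property. Let $v\in C(\overline{B_{7/8}})$ be nonnegative and vanish on $\Sigma_0$. Suppose that, for some $K>0$,
\begin{align}
v&\le Hv+K|y|^\gamma\omega(|y|)&&\text{where }0<|y|\le\e\delta,\label{eq:near}\\
v&\le K\delta^{-d/2}&&\text{where }|y|>\e\delta .\label{eq:far}
\end{align}
Then in $B_{3/4}$ we have $v\le CK|y|^\gamma$ if $\gamma<s$, and $v\le CK|y|^sE(|y|)$ if $\gamma=s$, with $E$ as in \eqref{eq:E}.
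\end{pro}

\begin{proof}
\emph{Step 1. The case $\gamma<s$.} We have $\cD(\cD-s)t^\gamma=-\gamma(s-\gamma)t^\gamma$ and $\sigma(0^+)=0$. By Lemma \ref{L:barrier} there are $\theta,\e\in(0,1)$ such that
\[
H\rho^\gamma\le(1-\theta)\rho^\gamma\qquad\text{in }B_{7/8}\cap\{0<|y|\le\e\}.
\]
Put $N:=\gamma+d/2$ and decrease $\e$ so that $(1-\e)^{-N}(1-\theta)\le1-\theta/2$. For $\tau>0$ the function $v_\tau:=(v-\tau)_+$ still satisfies \eqref{eq:near} and \eqref{eq:far}. It vanishes near $\Sigma_0$, so
\[
M:=\sup_{B_{7/8}\setminus\Sigma_0}\delta^N\rho^{-\gamma}v_\tau<\infty .
\]
Where $|y|>\e\delta$, the quantity under the supremum is at most $CK$. If $0<|y|\le\e\delta(z)$, then $\delta\ge(1-\e)\delta(z)$ on $\overline{Q_z}$, and \eqref{eq:near} gives
\[
v_\tau(z)\le M(1-\e)^{-N}\delta(z)^{-N}H\rho^\gamma(z)+K|y|^\gamma\le\big((1-\theta/2)M+CK\big)\delta(z)^{-N}\rho^\gamma(z).
\]
Thus $M\le CK$. Letting $\tau\to0$, we obtain
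\begin{equation}\label{eq:decay}
v\le CK\delta^{-N}|y|^\gamma\qquad\text{in }B_{7/8}.
\end{equation}

\emph{Step 2. A barrier for $\gamma=s$.} Replacing $\omega$ by $\max\{\omega,\min\{1,\sqrt t\}\}$ changes $E$ by a bounded factor. So we may assume $\omega(t)\ge\sqrt t$ on $(0,1]$. Write $E=E_1E_2$ for the two factors in \eqref{eq:E}, extend $E$ by $1$ for $t>1$, and let $\phi:=t^sE$. On $(0,1)$ we have $\cD E=-E_1S$ with $S:=C_0\sigma E_2+\omega$. Since $\cD\sigma,\cD\omega\ge0$,
\[
\cD^2E\le C_0\sigma E_1S+C_0\sigma\omega E_1\le2C_0\sigma E_1S .
\]
Let $r$ be so small that $I_r\subset(0,1)$ and $C_0\sigma\le s/4$ on $I_r$. Then on $I_r$
\[
\cD(\cD-s)\phi=t^s(\cD+s)\cD E\le-\frac s2t^sE_1S,\qquad|\cD\phi|\le(2s+1)\phi .
\]
Moreover, each of $E_1,E_2,\sigma,\omega$ varies on $I_r$ by a factor bounded independently of $C_0$. Lemma \ref{L:barrier} gives, for $W=\phi(\rho)$ and $r=|y|$,
\[
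(W-HW)(z)\ge r^sE_1(r)\big((cC_0-C)\sigma(r)E_2(r)+c\,\omega(r)\big),
\]
with $c,C$ independent of $C_0$. We fix $C_0:=C/c$. Then, for some $\e_1>0$,
\begin{equation}\label{eq:super}
W-HW\ge c|y|^s\omega(|y|)\qquad\text{in }B_{7/8}\cap\{0<|y|\le\e_1\}.
\end{equation}

\emph{Step 3. Comparison.} Step 1 applies with $\gamma':=\max\{s-1/2,s/2\}$, and this fixes $\e$. Let $\eta\in C_c^\infty(B_{4/5})$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_{3/4}$. Decrease $\e_1$ if necessary. For $z\in\supp\eta$ with $0<|y|\le\e_1$, we get from \eqref{eq:near} and \eqref{eq:decay}
\[
(\eta v)(z)-H(\eta v)(z)\le C|y|\sup_{Q_z}v+K|y|^s\omega(|y|)\le CK|y|^s\omega(|y|),
\]
because $1+\gamma'\ge s+1/2$. Let $Z:=\eta v-C_1KW$ with $C_1$ large. By \eqref{eq:super}, $Z<HZ$ at all these points. By \eqref{eq:decay}, $Z\le0$ where $|y|\ge\e_1$. Also $Z\le\eta v$, and $\eta v$ vanishes on $\Sigma_0$ and outside $\supp\eta$. A positive supremum of $Z$ would thus be attained at a point where $Z<HZ\le\sup Z$, which is impossible. So $\eta v\le C_1KW\le CK|y|^sE(|y|)$.
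\end{proof}

Condition \eqref{eq:far} will always come from local boundedness \cite[Theorem 8.17]{GT01} on the ball $B_{\e\delta(z)/2}(z)$. For a solution of \eqref{eq:weak} it gives
\begin{equation}\label{eq:locbd}
|u|\le C\delta^{-d/2}\big(\|u\|_{L^2(B_1)}+\|f\|_{L^p(B_1)}+\|F\|_{L^q(B_1)}\big)\qquad\text{in }B_{7/8}\cap\{|y|>\e\delta\}.
\end{equation}

\subsection{Finite energy solutions}
As in \cite{Fio24,CFV25b}, let $\tilde H^{1,a}(B_1)$ be the completion of $C_c^\infty(\overline{B_1}\setminus\Sigma_0)$ in the norm $(\int|y|^a(u^2+|\D u|^2))^{1/2}$. The solutions considered in those papers satisfy $u-\psi\in\tilde H^{1,a}(B_1)$.

\begin{pro}\label{P:energy}
Let $f\in L^p(B_1)$ and $F\in L^q(B_1)$ with $p>d/2$ and $q>d$, and let $\psi$ be Lipschitz. If $u-\psi\in\tilde H^{1,a}(B_1)$ and \eqref{eq:weak} holds, then $u$ is continuous in $B_1$ and equals $\psi$ on $\Sigma_0$.
\end{pro}

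\begin{proof}
Replacing $F$ by $F+A\D\psi$, we may assume $\psi=0$. We approximate by perforated domains, as in \cite{Fio24}. Take $\varphi_j\in C_c^\infty(\overline{B_1}\setminus\Sigma_0)$ converging to $u$, and $\e_j\to0$ such that $\varphi_j=0$ for $|y|\le\e_j$. Let $\Omega_j:=B_1\cap\{|y|>\e_j\}$. Let $u_j\in\varphi_j+H^1_0(\Omega_j)$ have data $(f,F)$ in $\Omega_j$, and extend it by zero. It is continuous in $B_1$ by \cite[Theorems 8.22 and 8.27]{GT01}. Testing the equation of $u-u_j$ with $u_j-\varphi_j$, we find
\[
\int|y|^a|\D(u-u_j)|^2\le C\int|y|^a|\D(u-\varphi_j)|^2\to0 .
\]
Since $|y|^a\ge1$, it follows that $u_j-\varphi_j\to0$ in $H^1_0(B_1)$. Hence $u_j\to u$ in $L^2(B_1)$.

Let $\gamma:=\min\{2-d/p,1-d/q,s/2\}$, and let $z\in\Omega_j$ with $\overline{Q_z}\subset B_1$. The function $S\in H^1_0(Q_z)$ with data $(f,F)$ satisfies $\sup|S|\le K|y|^\gamma$, with $K$ independent of $z$ and $j$. Let $h\ge0$ have data $(0,0)$ in $Q_z$ and boundary values $|u_j|$. The maximum principle in $Q_z\cap\Omega_j$ gives $|u_j-S|\le h+\sup|S|$ there. Therefore
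\[
|u_j|(z)\le H|u_j|(z)+2K|y|^\gamma ,
\]
and this is trivial if $0<|y|\le\e_j$. The bound \eqref{eq:locbd} holds for $u_j$ by its boundary version \cite[Theorem 8.25]{GT01}. By Proposition \ref{P:decay}, $|u_j|\le C|y|^\gamma$ in $B_{3/4}$ uniformly in $j$. The same bound follows for $u$, which is continuous off $\Sigma_0$. Translating and scaling, we reach every point of $\Sigma_0\cap B_1$.
\end{proof}

\section{Liouville theorems}\label{s:liouville}

For $s<2$, part i) below is the unperforated case of \cite[Theorem 1.4]{Fio24}. The expansion in eigenfunctions used for part ii) is the one employed in \cite{CFV25a} for the conormal problem.

\begin{teo}\label{teo:liouville}
Let $\bar A$ be a constant symmetric matrix satisfying \eqref{eq:ell}. Let $w\in C(\R^d)$ vanish on $\Sigma_0$, solve $\div(|y|^a\bar A\D w)=0$ in $\R^d\setminus\Sigma_0$, and satisfy $|w|\le C(1+|z|)^\gamma$.
\begin{itemize}
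\item[i)] If $\gamma<s$, then $w=0$.
\item[ii)] If $\gamma<s+\min\{1,\mu_*(\bar A)\}$, then $w$ is a multiple of $\rho_{\bar A}^s$.
\end{itemize}
\end{teo}

\begin{proof}
Let $\gamma'\in(0,s)$. Proposition \ref{P:decay}, applied to $|w(R\,\cdot)|$, gives
\begin{equation}\label{eq:scaled}
|w(z)|\le C(|y|/R)^{\gamma'}\sup_{B_R}|w|\qquad\text{in }B_{3R/4}.
\end{equation}
Taking $\gamma'>\gamma$ and $R\to\infty$ proves i).

For ii), we first show that $w$ does not depend on $x$. Let $\alpha:=\min\{s,1\}/2$, $z\in B_{R/4}$ and $\xi\in\R^m$ with $|\xi|\le R/4$. Then
\[
|w(x+\xi,y)-w(x,y)|\le C(|\xi|/R)^\alpha\sup_{B_R}|w|.
\]
Indeed, if $|\xi|\ge|y|/8$, this follows from \eqref{eq:scaled} with $\gamma'=\alpha$. Otherwise it follows from \eqref{eq:scaled} and the gradient estimate in $Q_z$. So taking a difference in $x$ lowers the growth exponent by $\alpha$. By i), all differences of some fixed order vanish, and $w=\sum_Jx^Jw_J(y)$ is a polynomial in $x$.

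Each $w_J$ is a linear combination of finitely many functions $w(x_i,\cdot)$, so it is continuous and $w_J(0)=0$. Equivalence of norms for polynomials on $\{|x|\le1+|y|\}$ gives $|w_J|\le C(1+|y|)^{\gamma-|J|}$. If $|J|$ is maximal among the nonzero coefficients, then $w_J=\partial_x^Jw/J!$ is a solution. Since $\gamma-1<s$, part i) forces $|J|=0$. Thus $w=w(y)$.

Write $y=t\bar A_3^{1/2}\theta$ with $t=\rho_{\bar A}(y)$ and $\theta\in\mathbb S^{n-1}$. The equation becomes
\[
\cD(\cD-s)w+h^{-1}\div_\theta(h\D_\theta w)=0 .
\]
Let $\varphi_j$ be an orthonormal basis of eigenfunctions in $L^2(h\,d\theta)$, with eigenvalues $0=\nu_0<\nu_1\le\dots$. The coefficient of $\varphi_j$ in $w$ is a combination of $t^{\gamma_j^+}$ and $t^{\gamma_j^-}$, where $2\gamma_j^\pm=s\pm\sqrt{s^2+4\nu_j}$. The exponent $\gamma_j^-\le0$ is excluded because $w(0)=0$. For $j\ge1$ the exponent $\gamma_j^+\ge s+\mu_*(\bar A)$ is excluded by the growth bound. Only $t^s$ remains.
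\end{proof}

Let $\cP_k$ be the space of polynomials on $\R^d$ of degree at most $k$, and let $\cP_k^0$ be the subspace of those vanishing on $\Sigma_0$. Identifying $y$ with $(0,y)$, we set, for a smooth matrix $M$,
\[
\cL_MP:=|y|^{2-a}\div(|y|^aM\D P)=|y|^2\div(M\D P)+a\,y\cdot M\D P .
\]

\begin{cor}\label{C:poly}
Suppose that $k<s$, or that $k=s$ is odd. Then $P\mapsto(P|_{\Sigma_0},\cL_{\bar A}P)$ is an isomorphism from $\cP_k$ onto $\cP_k|_{\Sigma_0}\times\cP_k^0$ which preserves the degree of homogeneous polynomials. For all $r>0$, $z_0\in\Sigma_0$ and $P\in\cP_k$,
\begin{equation}\label{eq:poly}
\sup_{B_r(z_0)}|P|\le C\Big(\sup_{B_r(z_0)\cap\Sigma_0}|P|+\sup_{B_r(z_0)}|\cL_{\bar A}P|\Big).
\end{equation}
\end{cor}

\begin{proof}
The two spaces have the same dimension. By Theorem \ref{teo:liouville}, an element of the kernel is zero if $k<s$, and is a multiple of $\rho_{\bar A}^s$ if $k=s$. A nonzero even function is not a homogeneous polynomial of odd degree, so the kernel is trivial in both cases. The admissible matrices $\bar A$ form a compact set, so the inverse is uniformly bounded. Finally, $\cL_{\bar A}$ commutes with dilations and with translations along $\Sigma_0$.
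\end{proof}

The next lemma is the compactness step of our blow-up arguments.

\begin{lem}\label{L:compact}
Let $A_j$ satisfy \eqref{eq:ell} and \eqref{eq:vmo} uniformly, and let $z_j\in\Sigma_0\cap B_{1/2}$ and $r_j\to0$. Put $\tilde A_j:=A_j(z_j+r_j\,\cdot)$. Let $w_j\in C(B_{1/(4r_j)})$ vanish on $\Sigma_0$ and have data $(g_j,G_j)$ off $\Sigma_0$, for the matrix $\tilde A_j$. Suppose that, for every $R\ge1$,
\[
\limsup_j\,\sup_{B_R}|w_j|\le CR^\gamma,\qquad\lim_j\,\sup_{z\in B_R\setminus\Sigma_0}|y|^{-s}[g_j,G_j]_z=0 .
\]
Then, along a subsequence, $\tilde A_j$ converges in $L^2_\loc$ to a constant matrix $\bar A$, and $w_j\to w$ locally uniformly in $\R^d$ and weakly in $H^1_\loc(\R^d\setminus\Sigma_0)$. The limit satisfies the hypotheses of Theorem \ref{teo:liouville} with exponent $\gamma$.
\end{lem}

\begin{proof}
The convergence of $\tilde A_j$ follows from \eqref{eq:vmo}. The estimates of Caccioppoli and De Giorgi \cite[Theorem 8.24]{GT01} give compactness of $w_j$ away from $\Sigma_0$, and we can pass to the limit in the equation there. By \eqref{eq:mean} and Proposition \ref{P:decay}, applied to $|w_j(2R\,\cdot)|$, we have $|w_j|\le C_R|y|^{s/2}$ in $B_R$ for large $j$. So the convergence is uniform across $\Sigma_0$.
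\end{proof}

\section{H\"older and Schauder estimates}\label{s:schauder}

We prove Theorems \ref{teo:sub}, \ref{teo:end}\,i) and \ref{teo:int} together. In the first case $\omega\equiv1$, and in the other two $\beta=s$. We normalize $\cN_{\beta,\omega}\le1$.

Let $k:=\lfloor\beta\rfloor$, except that $k:=s-1$ when $\beta=s$ is even. Then Corollary \ref{C:poly} applies to $\cP_k$. Let $\tau_0:=k+1-\beta$ if $\beta\ne1$, and $\tau_0:=1-d/p_0$ if $\beta=1$. We put
\[
\hat\omega(t):=\max\big\{\omega(t),\min\{1,t\}^{\tau_0}\big\}.
\]
If $\beta=s$ is even, then $\hat\omega\equiv1$. In all other cases $\tau_0>0$, and replacing $\omega$ by $\hat\omega$ changes $E$ by a bounded factor. In the definition of $[g,G]_z$ we let $p$ and $q$ be the exponents of $X_\omega^{\beta-2}$ and $X_\omega^{\beta-1}$ when these spaces have negative order, and $2d$ otherwise.

\subsection{Formal Taylor polynomials}
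For $z_0\in\Sigma_0\cap\overline{B_{7/8}}$, let $\psi_0,A_0,F_0,f_0$ be the Taylor polynomials of $\psi,A,F,f$ at $z_0$, of degrees $k,k-1,k-1,k-2$ respectively. A polynomial of negative degree is zero. For every polynomial $P$, the function $u-P$ has data
\begin{equation}\label{eq:data}
g=f-f_0+|y|^{-2}\mathcal E,\qquad G=F-F_0+(A-A_0)\D P,
\end{equation}
where $\mathcal E$ is the polynomial
\[
\mathcal E:=\cL_{A_0}P+|y|^2(f_0+\div F_0)+a\,y\cdot F_0 .
\]

\begin{lem}\label{L:jets}
There is $P=P_{z_0}\in\cP_k$, with coefficients bounded by $C$, such that $P=\psi_0$ on $\Sigma_0$ and $\mathcal E=O(|z-z_0|^{k+1})$. The corresponding data \eqref{eq:data} satisfy
\begin{equation}\label{eq:small}
[g_{z_0},G_{z_0}]_z\le C|y|^\beta\hat\omega(|y|)\qquad\text{if }|z-z_0|\le2|y|\text{ and }Q_z\subset B_1 .
\end{equation}
Moreover, for $z_0,z_1\in\Sigma_0\cap\overline{B_{7/8}}$ and $|z_0-z_1|\le r\le2$,
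\begin{equation}\label{eq:compat}
\sup_{B_r(z_0)}|P_{z_0}-P_{z_1}|\le Cr^\beta\hat\omega(r).
\end{equation}
\end{lem}

\begin{proof}
Write $P=\sum_{i\le k}P_i$, with $P_i$ homogeneous of degree $i$ in $z-z_0$, and take $P_0=\psi(z_0)$. The polynomial $\mathcal E$ vanishes on $\Sigma_0$, so it has no constant term. For $1\le i\le k$, its part of degree $i$ is $\cL_{A(z_0)}P_i$ plus an element of $\cP_k^0$ determined by $A_0,F_0,f_0$ and $P_0,\dots,P_{i-1}$. By Corollary \ref{C:poly} we can choose $P_1,\dots,P_k$ successively so that these parts vanish and $P=\psi_0$ on $\Sigma_0$. Estimate \eqref{eq:small} follows from \eqref{eq:data}, the definition of the spaces $X_\omega$, and the inequality $t^{k+1}\le t^\beta\hat\omega(t)$ for $t\le1$.

Since the coefficients are bounded, it suffices to prove \eqref{eq:compat} for small $r$. Let $S:=P_{z_0}-P_{z_1}$. Comparing both polynomials with $\psi$, we have $|S|\le Cr^\beta\hat\omega(r)$ on $B_r(z_0)\cap\Sigma_0$. Put $z:=z_0+(0,re_1)$ and $\bar A:=A_{Q_z}$. In $Q_z$,
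\[
-|y|^{a-2}\cL_{\bar A}S=|y|^a(g_{z_1}-g_{z_0})+\div\big(|y|^a(G_{z_1}-G_{z_0}+(A-\bar A)\D S)\big).
\]
After translating $z_0$ to the origin and dilating by $1/r$, the ball $Q_z$ becomes a fixed ball $Q$. The expression
\[
\sup\Big\{\int|y|^{a-2}\Pi\,\varphi\ :\ \varphi\in C_c^\infty(Q),\ \|\varphi\|_{C^1}\le1\Big\}
\]
is a norm of $\Pi\in\cP_k$, and all norms on $\cP_k$ are equivalent. Hence \eqref{eq:small} and \eqref{eq:vmo} give
\[
\sup_{B_r(z_0)}|\cL_{\bar A}S|\le Cr^\beta\hat\omega(r)+C\sigma(r)\sup_{B_r(z_0)}|S| .
\]
We insert these bounds in \eqref{eq:poly} and absorb the last term for small $r$.
\end{proof}

\subsection{Proof of Theorems \ref{teo:sub}, \ref{teo:end}\,i) and \ref{teo:int}}
Let $\hat E\equiv1$ if $\beta<s$. If $\beta=s$, let $\hat E$ be given by \eqref{eq:E} with $\hat\omega$ in place of $\omega$. The function $\hat E\ge1$ is nonincreasing, and
\[
0\le-\cD\hat E/\hat E\le C_0\sigma(t)+\min\{1,1/\log(1/t)\}\to0\qquad\text{as }t\to0 .
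\]
Thus, for every $\alpha>0$, we have $t'^\alpha\hat E(t')\le C_\alpha t^\alpha\hat E(t)$ whenever $t,t'\in(0,1]$ and $t'\le9t$.

\medskip
\noindent\emph{Step 1. Expansion at $\Sigma_0$.}
Define $U(x,y):=P_{(x,0)}(x,y)$ on $\overline{B_{7/8}}$. By \eqref{eq:compat} with $r=|z_0-z_1|$, the coefficients of $P_{z_0}-P_{z_1}$ are $O(r^{\beta-k}\hat\omega(r))$. This tends to $0$ with $r$, since either $\beta>k$ or $\hat\omega$ is Dini. So $U$ is continuous. It is also bounded, and it equals $\psi$ on $\Sigma_0$.

Let $z=(x,y)$ satisfy $\overline{Q_z}\subset B_{7/8}$, and let $z_0=(x,0)$. By \eqref{eq:compat} with $r=2|y|$,
\begin{equation}\label{eq:UP}
\sup_{Q_z}|U-P_{z_0}|\le C|y|^\beta\hat\omega(|y|).
\end{equation}
We apply \eqref{eq:mean} to $\pm(u-P_{z_0})$ and use \eqref{eq:small} and \eqref{eq:UP}. We find that $v:=|u-U|$ satisfies
\[
v(z)\le Hv(z)+C|y|^\beta\hat\omega(|y|).
\]
By \eqref{eq:locbd}, $v$ also satisfies \eqref{eq:far}. Proposition \ref{P:decay} yields
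\begin{equation}\label{eq:expansion}
|u-U|\le C|y|^\beta\hat E(|y|)\qquad\text{in }B_{3/4}.
\end{equation}

\medskip
\noindent\emph{Step 2. Estimates in the balls $Q_z$.}
Let $z\in B_{1/2}\setminus\Sigma_0$, $r=|y|$ and $z_0=(x,0)$. By \eqref{eq:UP} and \eqref{eq:expansion}, the function
\[
w(\zeta):=r^{-\beta}(u-P_{z_0})(z+r\zeta/4)
\]
is bounded by $C\hat E(r)$ in $B_1$. Its equation has matrix $A(z+r\zeta/4)$ and right-hand sides $r^{2-\beta}g_{z_0}(z+r\zeta/4)$ and $r^{1-\beta}G_{z_0}(z+r\zeta/4)$, each multiplied by a smooth positive factor with uniform bounds.

By \eqref{eq:data}, these right-hand sides are bounded in the spaces required by Lemma \ref{L:interior}. Indeed, the Lebesgue norms and the top order seminorms of $f$, $F$ and $A$ stay bounded under this scaling. The lower order derivatives of the Taylor remainders are controlled by Taylor's formula. The term containing $\mathcal E$ is $O(r^{k+1-\beta})$ together with all its derivatives. Lemma \ref{L:interior} therefore gives
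\begin{equation}\label{eq:whitney}
|D^j(u-P_{z_0})(z)|\le Cr^{\beta-j}\hat E(r)\qquad\text{for }0\le j\le\beta .
\end{equation}
If $\beta\notin\N$, it also gives
\begin{equation}\label{eq:whitney2}
[D^ku]_{C^{0,\beta-k}(B_{r/8}(z))}\le C\hat E(r).
\end{equation}

\medskip
\noindent\emph{Step 3. Conclusion.}
Let $\beta\notin\N$ and $\alpha:=\beta-k$. Take $z,z'\in B_{1/2}\setminus\Sigma_0$, with projections $z_0,z_0'$ on $\Sigma_0$, and put $t:=|z-z'|$. If $t<|y|/8$, then \eqref{eq:whitney2} gives $|D^ku(z)-D^ku(z')|\le Ct^\alpha\hat E(t)$. Otherwise $|y|,|y'|\le9t$, and \eqref{eq:whitney} and \eqref{eq:compat} give
\[
|D^ku(z)-D^ku(z')|\le C|y|^\alpha\hat E(|y|)+|D^kP_{z_0}-D^kP_{z_0'}|+C|y'|^\alpha\hat E(|y'|)\le Ct^\alpha\hat E(t).
\]
By \eqref{eq:whitney}, the derivatives of $u$ of order at most $k$ are bounded in $B_{1/2}\setminus\Sigma_0$. Since $n\ge2$, almost every line parallel to a coordinate axis misses $\Sigma_0$. So they are weak derivatives in the whole of $B_{1/2}$. This proves Theorems \ref{teo:sub} and \ref{teo:end}\,i).

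Let $\beta=s\in\N$. Now $A$ is Dini continuous, so we may take $\sigma$ to be Dini. Then $\hat E\le C$ if $s$ is odd, and $\hat E(t)\le C\log(e/t)$ if $s$ is even. Theorem \ref{teo:int} follows from \eqref{eq:whitney} and the same observation on weak derivatives.\qed

\begin{oss}
If $\beta>1$, then \eqref{eq:whitney} gives $\D u(z_0)=\D P_{z_0}(z_0)$. The part of degree one of $\mathcal E$ vanishes, so $(A\D u+F)\cdot e_{y_i}=0$ on $\Sigma_0$ for $i=1,\dots,n$. This is the boundary condition found in \cite[Theorem 1.3]{Fio24}.
\end{oss}

\subsection{Proof of Theorem \ref{teo:end}\,ii)}
Now $z=y$ and $\Sigma_0=\{0\}$. We normalize $\cN_{s,1}+\|f\|_{X^{s-2}_\omega}\le1$. Let $P$ be the polynomial given by Lemma \ref{L:jets} at the origin, with $\beta=s$ and modulus $1$. Then $v:=u-P$ has data $(g,G)$ with $[g,G]_z\le C|y|^s$. By Proposition \ref{P:decay}, $|v|\le C$ in $B_{3/4}$. It suffices to prove that
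\begin{equation}\label{eq:point}
\sup_{B_r}|v|\le Cr^s\qquad\text{for }0<r\le1/8,
\end{equation}
since Steps 2 and 3 above then apply with $\hat E\equiv1$.

\medskip
\noindent\emph{Step 1. The flux is bounded.}
Let $\chi\in C_c^\infty(B_2)$ be radial and radially nonincreasing, with $\chi=1$ on $B_1$. Put $\chi_r:=\chi(\cdot/r)$ and
\[
J(r):=\int|y|^a(A\D v+G)\cdot\D\chi_r\,dy .
\]
By Caccioppoli's inequality, $|J(1/8)|\le C$. By \eqref{eq:data}, the assumption on $f$, and the identity $a+n+s-2=0$,
\[
\int_{B_t\setminus B_{t/2}}|y|^a|g|\le C\big(\omega(t)+t^{k+1-s}\big).
\]
The right-hand side is summable over dyadic $t$. Testing the equation with $\chi_{1/8}-\chi_r$, we obtain $|J(r)|\le C$ for all $r\le1/8$.

\medskip
\noindent\emph{Step 2. Blow-up.}
Suppose that \eqref{eq:point} fails for every $C$. Then there are normalized problems, with functions $v_j$ and fluxes $J_j$, and radii $t_j\le1/8$ such that $t_j^{-s}\sup_{B_{t_j}}|v_j|\ge j$. Let $M_j$ be the maximum of $r^{-s}\sup_{B_r}|v_j|$ over $r\in[t_j,1/8]$, attained at $r_j$. Then $M_j\to\infty$ and $r_j\to0$. The functions
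\[
w_j:=\frac{v_j(r_j\,\cdot)}{M_jr_j^s}
\]
satisfy $\sup_{B_1}|w_j|=1$, and $\sup_{B_R}|w_j|\le R^s$ for $1\le R\le1/(8r_j)$. Their data obey $[g_j,G_j]_z\le C|y|^s/M_j$. By Lemma \ref{L:compact} and Theorem \ref{teo:liouville}, a subsequence converges to $b\rho_{\bar A}^s$ with $b\neq0$. On the other hand, by scaling,
\[
\frac{J_j(r_j)}{M_j}=\int|y|^a(\tilde A_j\D w_j+G_j)\cdot\D\chi\ \longrightarrow\ bs\int|y|^a\rho_{\bar A}^{s-2}\,y\cdot\D\chi .
\]
The left-hand side tends to $0$ by Step 1, while the last integral is negative. This contradiction proves \eqref{eq:point}.\qed

\section{Sharpness of the assumptions}\label{s:sharp}

We prove Theorem \ref{teo:sharp}. Part iii) follows from \eqref{eq:radial}, since $\cD(\cD-s)(t^s\log t)=st^s$. Part i) uses the Poisson kernel of \cite{CS07,CFV25b}, and part ii) uses coefficients of Gilbarg--Serrin type \cite{GS56}.

Let $m\ge1$. In polar coordinates $z=t\theta$ of $\R^d$, consider
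\[
A=\theta\otimes\theta+b(t)(I-\theta\otimes\theta),\qquad\varphi(\theta):=(|y|/|z|)^s .
\]
Write $|y|^a=t^ah(\theta)$. Since $d+a-2=m-s$,
\[
|y|^{-a}t^2\div(|y|^aA\D u)=\cD^2u+(m-s)\cD u+b\,h^{-1}\div_\theta(h\D_\theta u).
\]
The function $t^s\varphi=|y|^s$ is a solution for $b=1$, so $h^{-1}\div_\theta(h\D_\theta\varphi)=-ms\varphi$. Hence $g(t)\varphi(\theta)$ solves the homogeneous equation off $\Sigma_0$ exactly when
\begin{equation}\label{eq:ode}
\cD^2g+(m-s)\cD g=ms\,b\,g .
\end{equation}

We also use the following observation. Suppose that $u\in\cC^s(B_{1/2})$ and that $u(0,y)=O(|y|^\gamma)$ for all $\gamma<s$. Then the Taylor polynomial of $u(0,\cdot)$ of degree less than $s$ vanishes, and so $u(0,y)=O(|y|^s)$. Thus it suffices to prove the stated lower bounds together with $u(0,y)=O(|y|^\gamma)$ for all $\gamma<s$.

\begin{proof}[Proof of i)]
Let $\chi\ge0$ be a nonzero smooth function on $\R^m$ supported in $\{1/2<|x|<1\}$, and put
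\[
\psi(x):=\sum_{j\ge0}2^{-js}\omega(2^{-j})\chi(2^jx).
\]
Then $|D^i\psi|\le C_i|x|^{s-i}\omega(|x|)$. Let $k=\lfloor s\rfloor$ and $t=|x-x'|$. If $t\ge|x|/2$, the bound with $i=k$ gives
\[
|D^k\psi(x)-D^k\psi(x')|\le Ct^{s-k}\omega(t).
\]
If $t<|x|/2$, the same inequality follows from the bound with $i=k+1$, because $t^{s-k-1}\omega(t)$ is nonincreasing. Thus $\psi\in X^s_\omega$.

The function $g=t^{-m}$ solves \eqref{eq:ode} with $b=1$. So, for the right normalizing constant $c$,
\[
u(x,y):=c\int_{\R^m}\frac{|y|^s\,\psi(\xi)}{(|x-\xi|^2+|y|^2)^{(m+s)/2}}\,d\xi
\]
is a solution with boundary value $\psi$, as the kernel is an approximate identity. At $x=0$, each term of $\psi$ with $2^{-j}\ge|y|$ contributes an amount comparable to $|y|^s\omega(2^{-j})$. The remaining terms are nonnegative and contribute $O(|y|^s)$ in total. This gives the lower bound, and also $u(0,y)\le C|y|^s\log(e/|y|)$.
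\end{proof}

\begin{proof}[Proof of ii)]
Mollifying $\sigma$ in the variable $\log t$, we find a smooth $\tilde\sigma$, comparable to $\sigma$, with $|\cD^i\tilde\sigma|\le C\sigma$ for $i\le2$. Let $\kappa:=c_0\tilde\sigma$, and put
\[
g(t):=t^s\exp\Big(\int_t^1\kappa(\tau)\frac{d\tau}\tau\Big),\qquad b:=\frac{(s-\kappa)(m-\kappa)-\cD\kappa}{ms}.
\]
Since $\cD g=(s-\kappa)g$, equation \eqref{eq:ode} holds. Moreover, $|A-I|+|z||\D A|\le Cc_0\sigma(|z|)$. So, for small $c_0$, the matrix $A$ is uniformly elliptic and has modulus of continuity $\sigma$. The function
\[
u(z)=|y|^s\exp\Big(\int_{|z|}^1\kappa(\tau)\frac{d\tau}\tau\Big)
\]
solves the equation and satisfies the lower bound. Since $\sigma(0^+)=0$, we have $|u|+|y||\D u|\le C_\gamma|y|^\gamma$ for every $\gamma<s$.
\end{proof}

The last bound, with $\gamma>s/2$, shows that the solution in ii) belongs to $\tilde H^{1,a}(B_1)$. For $1<s<2$ the solution in i) is $C^1$ by Theorem \ref{teo:sub}, so it has finite energy too. Both are therefore counterexamples within the class of solutions of \cite{Fio24}.

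\section{Hopf lemma and boundary Harnack principle}\label{s:hopf}

We normalize $\|u\|_{L^2(B_1)}\le1$.

\begin{proof}[Proof of Theorem \ref{teo:hom}\,i)]
We have $|u|\le H|u|$. The upper bound follows from \eqref{eq:locbd} and Proposition \ref{P:decay}, with $\gamma=s$ and $\omega(t)=\min\{1,t\}$. Steps 2 and 3 of the proof of Theorem \ref{teo:sub} now apply with $P_{z_0}=0$, zero data and $\hat E\equiv1$. They give $u\in\cC^s(B_{1/2})$.

Let $u\ge0$ be nontrivial. By Harnack's inequality, $u>0$ in the connected set $B_1\setminus\Sigma_0$. Fix $|x_0|<1/2$ and put
\[
\phi(t):=t^s\Big(1+K\int_0^t\sigma(\tau)\frac{d\tau}\tau\Big),\qquad V:=\phi(\rho)-32|x-x_0|^2\rho^s .
\]
Then $\cD(\cD-s)\phi\ge Kst^s\sigma$. For $t$ small in terms of $K$, we also have $\phi\le2t^s$ and $|\cD\phi|\le(2s+1)\phi$. Lemma \ref{L:barrier} gives, for small $r=|y|$,
\[
H\phi(\rho)-\phi(\rho)\ge(cK-C)\sigma(r)r^s,\qquad|H\rho^s-\rho^s|\le C\sigma(r)r^s .
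\]
The factor $|x-x_0|^2$ oscillates on $Q_z$ by at most $Cr\le C\sigma(r)$. We can therefore fix $K$ large, and then $\e$ small, so that
\[
V<HV\quad\text{if }|x-x_0|<\tfrac14,\ 0<|y|<\e,\qquad\quad V\le0\quad\text{if }|x-x_0|\ge\tfrac14,\ |y|\le2\e .
\]
Let $Z:=\{|x-x_0|\le3/8,\ |y|\le2\e\}\subset B_1$. Choose $c_1>0$, independent of $x_0$, such that $c_1V\le u$ on $Z\cap\{|y|\ge\e\}$. A positive maximum of $c_1V-u$ over $Z$ would be attained at a point with $|x-x_0|<1/4$ and $0<|y|<\e$. There $\overline{Q_z}\subset Z$ and $c_1V-u<H(c_1V-u)$, which is impossible. Hence $u(x_0,y)\ge c_1\rho^s$ for $|y|\le2\e$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:hom}\,ii)]
\emph{Step 1. Expansion.} For $z_0\in\Sigma_0\cap B_{1/2}$, write $\rho_0:=\rho_{A(z_0)}$. For $r\le1/4$ put
\[
\mathsf e(r):=\min_{b\in\R}\ \sup_{B_r(z_0)}|u-b\rho_0^s|,
\]
and let $b(r)$ be a minimizer. By part i), $\mathsf e(r)\le Cr^s$ and $|b(r)|\le C$. By the triangle inequality,
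\begin{equation}\label{eq:b}
|b(r)-b(r')|\le Cr^{-s}\big(\mathsf e(r)+\mathsf e(r')\big)\qquad\text{for }r\le r'\le2r .
\end{equation}
Moreover, $u-b\rho_0^s$ has data $(0,G)$, where
\begin{equation}\label{eq:G}
G=b\,(A-A(z_0))\D\rho_0^s,\qquad|G|\le C|b||z-z_0|^\mu|y|^{s-1}.
\end{equation}

We claim that $\mathsf e(r)\le Cr^{s+\mu}$. If not, there are $u_j,A_j,z_j$ and $t_j$ with $t_j^{-s-\mu}\mathsf e_j(t_j)\ge j$. Let $M_j$ be the maximum of $r^{-s-\mu}\mathsf e_j(r)$ over $[t_j,1/4]$, attained at $r_j$. Then $M_j\to\infty$ and $r_j\to0$. With $\rho_j:=\rho_{A_j(z_j)}$, set
\[
w_j:=\frac{(u_j-b_j(r_j)\rho_j^s)(z_j+r_j\,\cdot)}{M_jr_j^{s+\mu}} .
\]
Summing \eqref{eq:b} over dyadic radii, we get $\sup_{B_R}|w_j|\le CR^{s+\mu}$ for $1\le R\le1/(4r_j)$. By \eqref{eq:G}, the data of $w_j$ satisfy $|G_j|\le C|z|^\mu|y|^{s-1}/M_j$. So Lemma \ref{L:compact} applies, with $\bar A=\lim A_j(z_j)$ and $\mu_*(\bar A)\ge\mu_0$. By Theorem \ref{teo:liouville}, a subsequence of $w_j$ converges to some $b\rho_{\bar A}^s$. Thus $\sup_{B_1}|w_j-b\rho_j^s|\to0$. But this supremum is at least $1$, by the minimality of $b_j(r_j)$. The claim is proved.

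By \eqref{eq:b}, $b(r)$ has a limit $b_{z_0}$ as $r\to0$, and
\begin{equation}\label{eq:exp2}
\sup_{B_r(z_0)\cap B_{3/4}}|u-b_{z_0}\rho_0^s|\le Cr^{s+\mu}\qquad\text{for all }r>0 .
\end{equation}
We compare the expansions at $z_0$ and $z_1$ at the point $z_0+(0,|z_0-z_1|e_1/8)$. Using $|A(z_0)-A(z_1)|\le L|z_0-z_1|^\mu$, we get $|b_{z_0}-b_{z_1}|\le C|z_0-z_1|^\mu$.

\medskip
\noindent\emph{Step 2. The ratio.} Let $z,z'\in B_{1/2}\setminus\Sigma_0$, $z_0=(x,0)$ and $t=|z-z'|$. By \eqref{eq:exp2}, $|u(z)/\varrho^s(z)-b_{z_0}|\le C|y|^\mu$, and similarly at $z'$. This gives the H\"older bound if $t\ge|y|/8$.

Let $t<|y|/8$. By \eqref{eq:G}, \eqref{eq:exp2} and Lemma \ref{L:interior} in $Q_z$ with $\beta=\mu$, the function $(u-b_{z_0}\rho_0^s)/\rho_0^s$ has $C^{0,\mu}$ seminorm at most $C$ in $B_{|y|/8}(z)$. So does $u/\rho_0^s$, which is also bounded. Finally, $\varrho(z)=\rho_0(z)$ and $|\rho_0(z')/\varrho(z')-1|\le Ct^\mu$. The H\"older bound follows in this case too.
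\end{proof}

\section{Regularity on curved manifolds}\label{s:curved}

Let $n<d$ and let $\Gamma$ be a closed $C^1$ submanifold of $\R^d$ of codimension $n$. We consider continuous solutions to
\begin{equation}\label{eq:curved}
\begin{cases}
-\div(\dist_\Gamma^aA\D u)=\dist_\Gamma^af+\div(\dist_\Gamma^aF),&\text{in }B_1\setminus\Gamma,\\
u=\psi,&\text{on }\Gamma\cap B_1 .
\end{cases}
\end{equation}
In \cite[Section 6]{Fio24} the weight has to be compatible with a given parametrization of $\Gamma$. The next lemma chooses the coordinates so that the Euclidean distance is allowed.

\begin{lem}\label{L:flat}
Suppose that, near $0\in\Gamma$, the manifold is parametrized by $\gamma(x)=(x,\varphi(x))$, and that $D\varphi$ has a multiple of a modulus $\vartheta$ as modulus of continuity, with $\vartheta(0^+)=0$. Then there is a $C^1$ diffeomorphism $\Phi$ near $0$, with $\Phi(x,0)=\gamma(x)$, such that $D\Phi$ and the positive function $\tilde\delta:=(\dist_\Gamma\circ\Phi)/|y|$ have modulus of continuity $C\vartheta$. If $\Gamma$ is smooth, one can take $\Phi$ smooth and $\tilde\delta\equiv1$.
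\end{lem}

\begin{proof}
By the Gram--Schmidt process, there is a $d\times n$ matrix $N(x)$, with modulus of continuity $C\vartheta$, whose columns are an orthonormal basis of the normal space at $\gamma(x)$. In the smooth case we take the Fermi coordinates $\Phi=\gamma(x)+N(x)y$. In general, let $N_t$ be the mollification of $N$ at scale $t$, and put
\[
\Xi(x,y):=N_{|y|}(x)y,\qquad\Phi:=\gamma+\Xi .
\]
We have $|N_t-N|\le C\vartheta(t)$ and $|D^i_{x,t}N_t|\le Ct^{-i}\vartheta(t)$ for $i=1,2$. With $\vartheta=\vartheta(|y|)$, it follows that
\begin{equation}\label{eq:Xi}
D\Xi=(0,N(x))+O(\vartheta),\qquad|D^2\Xi|\le C\vartheta/|y| .
\end{equation}
Distinguishing the cases $|z-z'|<|y|/8$ and $|z-z'|\ge|y|/8$, we see that $D\Phi$ has modulus $C\vartheta$. It is invertible at $0$, so $\Phi$ is a local diffeomorphism.

Let $\gamma(x')$ be a point of $\Gamma$ nearest to $\Phi(z)$. Then $|x-x'|\le C|y|$, and
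\[
\Phi(z)-\gamma(x')=D\gamma(x)(x-x')+N(x)y+O(|y|\vartheta).
\]
This vector is normal to $\Gamma$ at $\gamma(x')$. Applying $D\gamma(x')^T$, we get $|x-x'|\le C|y|\vartheta$. Hence $\Phi(z)-\gamma(x')=N(x)y+O(|y|\vartheta)$. At points where $\dist_\Gamma$ is differentiable, its gradient is the direction of this vector. By \eqref{eq:Xi},
\[
\dist_\Gamma\circ\Phi=|y|(1+O(\vartheta)),\qquad\D(\dist_\Gamma\circ\Phi)=(0,y/|y|)+O(\vartheta)\quad\text{a.e.}
\]
So $|\tilde\delta-1|+|y||\D\tilde\delta|\le C\vartheta$, and the same two cases show that $\tilde\delta$ has modulus $C\vartheta$.
\end{proof}

\begin{cor}
Let $A$ be symmetric and satisfy \eqref{eq:ell}. A continuous solution to \eqref{eq:curved} belongs to $\cC^s$ near every point of $\Gamma\cap B_1$ in each of the following cases.
\begin{itemize}
\item[i)] $0<s\le1$, $\Gamma$ and $\psi$ are $C^{1,\mathrm{Dini}}$, $A$ and $F$ are Dini continuous, and $f$ is bounded.
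\item[ii)] $1<s<2$, $\Gamma$ and $\psi$ are $C^{1,\alpha}$ and $A,F\in C^{0,\alpha}$ for some $\alpha\in(s-1,1]$, and $f$ is bounded.
\item[iii)] $s>0$ is not an even integer, and $\Gamma,\psi,A,F,f$ are smooth.
\end{itemize}
\end{cor}

\begin{proof}
After a rigid motion, take $\Phi$ as in Lemma \ref{L:flat} and put $\mathsf j:=\tilde\delta^a|\det D\Phi|$. In a small ball, $u\circ\Phi$ solves \eqref{eq:1} with
\[
\tilde A=\mathsf j\,D\Phi^{-1}(A\circ\Phi)D\Phi^{-T},\qquad\tilde F=\mathsf j\,D\Phi^{-1}(F\circ\Phi),\qquad\tilde f=\mathsf j\,f\circ\Phi,\qquad\tilde\psi=\psi\circ\gamma .
\]
These data have the regularity listed in the statement. After a dilation, they satisfy the assumptions of Theorem \ref{teo:end}\,i) or of Theorem \ref{teo:int} with Dini moduli. Thus $u\circ\Phi\in\cC^s$. In each case $\Phi^{-1}$ is Lipschitz and of class $\cC^s$, so $u\in\cC^s$.
\end{proof}

\begin{thebibliography}{CFV25b}

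\bibitem[CS07]{CS07} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem[CFV25a]{CFV25a} G. Cora, G. Fioravanti and S. Vita, \emph{Schauder estimates for elliptic equations degenerating on lower dimensional manifolds}, arXiv:2501.19033.

\bibitem[CFV25b]{CFV25b} G. Cora, G. Fioravanti and S. Vita, \emph{Remarks on elliptic equations degenerating on lower dimensional manifolds}, arXiv:2505.16534.

\bibitem[DFM21]{DFM21} G. David, J. Feneuil and S. Mayboroda, \emph{Elliptic theory for sets with higher co-dimensional boundaries}, Mem. Amer. Math. Soc. \textbf{274} (2021), no. 1346.

\bibitem[DiF96]{DiF96} G. Di Fazio, \emph{$L^p$ estimates for divergence form elliptic equations with discontinuous coefficients}, Boll. Un. Mat. Ital. A (7) \textbf{10} (1996), 409--420.

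\bibitem[DJ25]{DJ25} H. Dong and S. Jeon, \emph{Degenerate or singular parabolic systems with partially DMO coefficients: the Dirichlet problem}, arXiv:2507.22663.

\bibitem[DK17]{DK17} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

\bibitem[DP21]{DP21} H. Dong and T. Phan, \emph{Parabolic and elliptic equations with singular or degenerate coefficients: the Dirichlet problem}, Trans. Amer. Math. Soc. \textbf{374} (2021), 6611--6647.

\bibitem[FKS82]{FKS82} E. Fabes, C. Kenig and R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations \textbf{7} (1982), 77--116.

\bibitem[Fio24]{Fio24} G. Fioravanti, \emph{The Dirichlet problem on lower dimensional boundaries: Schauder estimates via perforated domains}, arXiv:2412.11294.

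\bibitem[GS56]{GS56} D. Gilbarg and J. Serrin, \emph{On isolated singularities of solutions of second order elliptic differential equations}, J. Analyse Math. \textbf{4} (1955/56), 309--340.

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[GL91]{GL91} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem[GZ03]{GZ03} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem[HX24]{HX24} Q. Han and J. Xie, \emph{Optimal boundary regularity for uniformly degenerate elliptic equations}, arXiv:2411.16418.

\bibitem[Maz91]{Maz91} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

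\bibitem[Ngu11]{Ngu11} L. Nguyen, \emph{Singular harmonic maps and applications to general relativity}, Comm. Math. Phys. \textbf{301} (2011), 411--441.

\bibitem[RS16]{RS16} X. Ros-Oton and J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. \textbf{165} (2016), 2079--2154.

\bibitem[Sim97]{Sim97} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem[STV21]{STV21} Y. Sire, S. Terracini and S. Vita, \emph{Liouville type theorems and regularity of solutions to degenerate or singular problems part II: odd solutions}, Math. Eng. \textbf{3} (2021), 1--50.

\end{thebibliography}

\end{document}
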